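\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the exact rates of convergence in the martingale
central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bolthausen \cite{B82}, Renz \cite{R96}, El Machkouri and Ouchti \cite{EO07}
and Fan \cite{F19} obtained sharp Berry-Esseen bounds for martingales under
assumptions on the conditional moments of the differences. We give a short,
self-contained proof of Fan's theorem, which covers conditional moments of
every order $2+\rho$, $\rho>0$. The error in each step of Lindeberg's
replacement is dominated by the drift of one explicit submartingale, so the
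errors telescope. No time change, stopping time or induction is needed.
\end{abstract}

\begin{keyword}
Martingales \sep Central limit theorem \sep Berry-Esseen bounds
\sep Lindeberg's method
\MSC Primary 60G42; 60F05; Secondary 60E15
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\xi_1,\dots,\xi_n$ be square integrable martingale differences for a
filtration $(\F_k)_{0\le k\le n}$ with $\F_0$ trivial. Write
\[
X_k=\sum_{i=1}^k\xi_i,\qquad
\sigma_k^2=\E[\xi_k^2|\F_{k-1}],\qquad
\langle X\rangle_k=\sum_{i=1}^k\sigma_i^2,
\]
with $X_0=\langle X\rangle_0=0$. A Berry-Esseen bound for $X_n$ is an estimate
of
\[
D(X_n)=\sup_{x\in\mathbf{R}}\big|\Pp(X_n\le x)-\Phi(x)\big|,
\]
where $\Phi$ is the standard normal distribution function.

Bounds in terms of unconditional moments go back to Heyde and Brown
\cite{HB70} and Haeusler \cite{H88}. Control of the conditional moments gives
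faster rates. When $|\xi_i|\le\epsilon$ and $\langle X\rangle_n=1$ a.s.,
Bolthausen \cite{B82} proved
\[
D(X_n)\le c\,\epsilon^3n\log n ,
\]
and Mourrat \cite{M13} studied the cost of letting $\langle X\rangle_n$
fluctuate. For $\sigma_i^2=1/n$ and conditional moments of order $2+\rho$ of
size $O(n^{-1-\rho/2})$, Renz \cite{R96} found the rate $n^{-\rho/2}$ if
$\rho<1$ and $n^{-1/2}\log n$ if $\rho=1$. El Machkouri and Ouchti \cite{EO07}
showed that the condition $\E[|\xi_i|^3|\F_{i-1}]\le\epsilon\sigma_i^2$ yields
\[
D(X_n)\le c\big(\epsilon\log n+\|\langle X\rangle_n-1\|_\infty^{1/2}\big).
\]
Fan \cite{F19} brought these rates together in a bound that does not involve
$n$. It is stated below as Theorem \ref{th1}.

Fan's proof follows Bolthausen \cite{B82} and Grama and Haeusler \cite{GH00}.
It evaluates a solution of the heat equation along the martingale and splits
the error into three sums. To estimate them, it changes time according to
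$\langle X\rangle$ and compares the law of the martingale at each of a family
of stopping times with the law of $X_n$. Wu, Ma, Sang and Fan \cite{WMSF20} use
the same scheme. For the Wasserstein distance there is a short argument due to
R\"ollin \cite{R18}, and the rates of Theorem \ref{th1} are known
\cite{MEF21}. However, the general passage from that distance to $D(X_n)$
costs a square root.

In this paper we replace the analysis at intermediate times by one convexity
inequality. Let $u$ be the point at which the distribution function is
evaluated, let $A_k$ be the conditional variance remaining after step $k$,
slightly enlarged, and put
\[
Q_k=(u-X_k)^2+2A_k .
\]
The $k$-th Lindeberg error is at most a small multiple of
$\sigma_k^2Q_{k-1}^{-1-\rho/2}$. Since $Q_k$ has drift $-\sigma_k^2$, the convex
function $Q_k^{-\rho/2}$ has drift at least
$\frac{\rho}{2}\sigma_k^2Q_{k-1}^{-1-\rho/2}$. The total error is therefore
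controlled by $\E[Q_n^{-\rho/2}]$, which concerns the terminal time only.

To our knowledge this use of $Q_k^{-\rho/2}$ is new. The other ingredients are
not. The Gaussian interpolation is that of \cite{B82,GH00}, and the idea of
bounding the distance by a fraction of itself goes back to Bergstr\"om
\cite{B44}. Lemma \ref{lem1} condenses the two-case Taylor estimate of
\cite{F19}, and steps b) and c) of Section \ref{sec31} are direct versions of
Lemmas 2 and 1 of \cite{B82}. Absorbing an error into an explicit auxiliary
function is the familiar barrier method for parabolic equations. In a related
spirit, Ramdas and Martinez-Taboada \cite{RM26} construct confidence intervals
by adding a term linear in time to the Gaussian interpolation, which turns it
into a supermartingale. The correction used here depends on the position of the
martingale, and this is what gives the sharp rate.

Section \ref{sec2} contains the statements and Section \ref{sec3} the proofs.
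We write $c$ for positive absolute constants, which may change from line to
line, and indicate any dependence on parameters by subscripts.

\section{Main Results}\label{sec2}

The hypotheses are those of \cite{F19}.
\begin{description}
\item[(A1)] For some $\rho>0$ and $\epsilon\in(0,\frac12]$,
\[
\E[|\xi_i|^{2+\rho}|\F_{i-1}]\le\epsilon^\rho\sigma_i^2
\quad\text{a.s.},\qquad 1\le i\le n.
\]
\item[(A2)] For some $\delta\in[0,\frac12]$, we have
$|\langle X\rangle_n-1|\le\delta^2$ a.s.
\end{description}
Differences bounded by $\epsilon$ satisfy (A1) for every $\rho$. The individual
$\sigma_i^2$ may be random and may vanish.

The main result is Theorem 2.1 of \cite{F19}, here with an explicit coefficient
of $\delta$.

\begin{theorem}\label{th1}
Suppose that (A1) and (A2) hold.
\begin{itemize}
\item For $0<\rho<1$,
\begin{equation}\label{main1}
D(X_n)\le c_\rho\,\epsilon^\rho+8\delta .
\end{equation}
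\item For $\rho\ge1$,
\begin{equation}\label{main2}
D(X_n)\le c\,\epsilon|\log\epsilon|+8\delta .
\end{equation}
\end{itemize}
\end{theorem}

As observed in \cite{F19}, the examples of Renz \cite{R96} and Bolthausen
\cite{B82} show that the orders $\epsilon^\rho$ and $\epsilon|\log\epsilon|$
cannot be lowered.

The remaining results of \cite{F19} follow from Theorem \ref{th1} by standard
stopping arguments, which we include for completeness. Put
$\gamma=\epsilon^\rho$ if $\rho<1$ and $\gamma=\epsilon|\log\epsilon|$ if
$\rho\ge1$. In the next two statements the constants do not depend on $\rho$
when $\rho\ge1$.

\begin{corollary}\label{co1}
Suppose that (A1) holds and $\langle X\rangle_n\ge1$ a.s. If $v$ is
$\max\{k\le n:\langle X\rangle_k\le1\}$ or
$\min\{k:\langle X\rangle_k\ge1\}$, then $D(X_v)\le c_\rho\gamma$.
\end{corollary}

Without (A2), the fluctuation of $\langle X\rangle_n$ can be measured in $L^p$.

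\begin{theorem}\label{th2}
Suppose that (A1) holds. For every $p\ge1$,
\[
D(X_n)\le c_{p,\rho}\big(\gamma+M_p^{1/(2p+1)}\big),\qquad
M_p=\E\big[|\langle X\rangle_n-1|^p\big]
+\E\Big[\max_{1\le i\le n}|\xi_i|^{2p}\Big].
\]
\end{theorem}

If $|\xi_i|\le\epsilon\le\frac12$ for all $i$, we may take $\rho=1$ and use
$\epsilon|\log\epsilon|\le c_p\epsilon^{2p/(2p+1)}$. This gives
\[
D(X_n)\le c_p\Big(\epsilon^{2p}
+\E\big[|\langle X\rangle_n-1|^p\big]\Big)^{1/(2p+1)},
\]
which is Fan's improvement of the bound of Mourrat \cite{M13}. For
$\epsilon>\frac12$ this inequality is trivial.

\section{Proofs of Theorems}\label{sec3}

Relations between random variables hold almost surely, and $\N$ denotes a
standard normal variable independent of $\F_n$.

If (A1) holds with $\rho>1$, then by H\"older's inequality
\[
\E[|\xi_k|^3|\F_{k-1}]
\le(\sigma_k^2)^{1-1/\rho}\,\E[|\xi_k|^{2+\rho}|\F_{k-1}]^{1/\rho}
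\le\epsilon\sigma_k^2 ,
\]
so it also holds with $\rho=1$. We therefore assume $0<\rho\le1$ from now on.
Jensen's inequality and (A1) give $\sigma_k^{2+\rho}\le\epsilon^\rho\sigma_k^2$,
that is, $\sigma_k\le\epsilon$.

We need one lemma, which estimates a single replacement.

\begin{lemma}\label{lem1}
Let $\xi$ have mean zero and variance $\sigma^2$. For all $x\in\mathbf{R}$ and
$a>0$,
\[
\bigg|\E\Big[\Phi\Big(\frac{x-\xi}{\sqrt a}\Big)\Big]
-\Phi\Big(\frac{x}{\sqrt{a+\sigma^2}}\Big)\bigg|
\le\frac{c\,\E[|\xi|^{2+\rho}]}{(x^2+a)^{1+\rho/2}} .
\]
\end{lemma}

\noindent\emph{Proof.}
By scaling, take $a=1$. The function $r(z)=\sqrt{1+z^2}$ is $1$-Lipschitz, and
$|\Phi^{(j)}|\le c\,r^{-j}$ for $j=1,2,3$. Put
\[
R(y)=\Phi(x-y)-\Phi(x)+y\,\Phi'(x)-\tfrac12y^2\Phi''(x),
\qquad t=|y|/r(x).
\]
If $t\le\frac12$, then $r\ge r(x)/2$ between $x$ and $x-y$, and Taylor's formula
gives $|R(y)|\le ct^3$. If $t>\frac12$, then $|R(y)|\le1+ct+ct^2$. In both cases
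$|R(y)|\le ct^{2+\rho}$.

Now $\Phi(x/\sqrt{1+\sigma^2})=\E[\Phi(x-\sigma\N)]$, and $\xi$ and $\sigma\N$
have the same first two moments. The difference to be estimated thus equals
$\E[R(\xi)]-\E[R(\sigma\N)]$. It remains to note that
$\E[|\sigma\N|^{2+\rho}]\le2\sigma^{2+\rho}\le2\E[|\xi|^{2+\rho}]$. \qed

\subsection{Proof of Theorem \ref{th1}}\label{sec31}

Write $D=D(X_n)$. The normal density is less than $\frac12$, so for every
interval $J$ of length $|J|$,
\begin{equation}\label{int}
\Pp(X_n\in J)\le2D+|J|/2 .
\end{equation}
Let $h\ge\max\{\epsilon,\delta\}$ be a number to be fixed at the end. For
$u\in\mathbf{R}$ and $0\le k\le n$, set
\[
A_k=1+2h^2-\langle X\rangle_k,\qquad
U_k=\Phi\Big(\frac{u-X_k}{\sqrt{A_k}}\Big),\qquad
Q_k=(u-X_k)^2+2A_k .
\]
For $k\ge1$, the variable $A_k=A_{k-1}-\sigma_k^2$ is $\F_{k-1}$-measurable. By
(A2) and $\sigma_k\le\epsilon$, we have $\sigma_k^2\le h^2\le A_k$ and
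$A_n\le3h^2$.

\medskip
\noindent\emph{\textbf{a)} Telescoping the errors.}
Apply Lemma \ref{lem1} to the conditional law of $\xi_k$ given $\F_{k-1}$, with
$x=u-X_{k-1}$ and $a=A_k$. Since $Q_{k-1}=x^2+2a+2\sigma_k^2\le4(x^2+a)$,
condition (A1) gives
\begin{equation}\label{step}
\big|\E[U_k|\F_{k-1}]-U_{k-1}\big|
\le c\,\epsilon^\rho\sigma_k^2\,Q_{k-1}^{-1-\rho/2}.
\end{equation}
On the other hand,
$\E[Q_k-Q_{k-1}|\F_{k-1}]=\sigma_k^2-2\sigma_k^2=-\sigma_k^2$. The convex
function $q\mapsto q^{-\rho/2}$ lies above its tangent at $Q_{k-1}$, and hence
\begin{equation}\label{drift}
\E[Q_k^{-\rho/2}|\F_{k-1}]-Q_{k-1}^{-\rho/2}
\ge\frac{\rho}{2}\,\sigma_k^2\,Q_{k-1}^{-1-\rho/2}.
\end{equation}
Insert (\ref{drift}) in (\ref{step}), take expectations and sum over $k$. Both
sides telescope, and we get
\begin{equation}\label{key}
\big|\E[U_n]-U_0\big|\le K\epsilon^\rho\,\E[Q_n^{-\rho/2}],
\end{equation}
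where $K=c/\rho$. We may assume $K\ge1$.

\medskip
\noindent\emph{\textbf{b)} Control of $\E[Q_n^{-\rho/2}]$.}
We have $Q_n^{-\rho/2}\le h^{-\rho}\le\epsilon^{-\rho}$, and $Q_n^{-\rho/2}>t$
implies $|X_n-u|<t^{-1/\rho}$. By (\ref{int}), this event has probability at
most $2D+\min\{1,t^{-1/\rho}\}$. Integration over $0<t<h^{-\rho}$ yields
\begin{equation}\label{term}
\E[Q_n^{-\rho/2}]\le2Dh^{-\rho}+L,\qquad
L=1+\int_1^{\epsilon^{-\rho}}t^{-1/\rho}\,dt .
\end{equation}

\medskip
\noindent\emph{\textbf{c)} Removing the smoothing.}
Fix $x\in\mathbf{R}$ and take $u=x+4h$. Note that
$\E[U_n]=\Pp(X_n+\sqrt{A_n}\,\N\le u)$ and $\sqrt{A_n}\le2h$. If $X_n\le x$ but
$X_n+\sqrt{A_n}\,\N>u$, then $\N>2$ and $x-2h\N<X_n\le x$. Conditioning on $\N$
and using (\ref{int}) and $\Pp(\N>2)\le\frac18$, we find
\[
\Pp(X_n\le x)-\E[U_n]
\le\E\big[(2D+h\N)\mathbf{1}_{\{\N>2\}}\big]\le D/4+h .
\]
Moreover $|\partial_s\Phi(u/s)|\le\frac14$ for $s\ge1$, so
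\[
U_0=\Phi\big(u/\sqrt{1+2h^2}\big)\le\Phi(u)+h\le\Phi(x)+3h .
\]
Together with (\ref{key}) and (\ref{term}), these two inequalities give
\[
\Pp(X_n\le x)-\Phi(x)
\le\Big(\frac14+2K(\epsilon/h)^\rho\Big)D+4h+K\epsilon^\rho L .
\]
The martingale $-X$ satisfies the same hypotheses and $D(-X_n)=D$. Applying the
last inequality to $-X$ at the point $-x$ shows that its right-hand side also
bounds $\Phi(x)-\Pp(X_n\le x)$. It therefore bounds $D$.

Choose $h=(8K)^{1/\rho}\epsilon+\delta$. Then the coefficient of $D$ is at most
$\frac12$, and
\[
D\le8(8K)^{1/\rho}\epsilon+2K\epsilon^\rho L+8\delta .
\]
If $\rho<1$, then $L\le1/(1-\rho)$, which gives (\ref{main1}). If $\rho=1$, then
$L=1+|\log\epsilon|$, which gives (\ref{main2}) because $\epsilon\le\frac12$.
\qed

\subsection{Proof of Corollary \ref{co1}}

For either choice of $v$ we have $\{v\ge k\}\in\F_{k-1}$, so the variables
$\xi_k\mathbf{1}_{\{k\le v\}}$ are martingale differences satisfying (A1). Since
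$\sigma_k\le\epsilon$ and $\langle X\rangle_n\ge1$, we also have
$|\langle X\rangle_v-1|\le\epsilon^2$. Theorem \ref{th1} applies with
$\delta=\epsilon$. \qed

\subsection{Proof of Theorem \ref{th2}}

As in \cite{B82,F19}, we stop the martingale and then supply the missing
variance. Let $\tau=\max\{k\le n:\langle X\rangle_k\le1\}$ and
$b=1-\langle X\rangle_\tau\in[0,1]$. Take $m\ge\epsilon^{-2}$ independent
uniform random signs $\eta_1,\dots,\eta_m$, independent of $\F_n$. The sequence
\[
\xi_1\mathbf{1}_{\{1\le\tau\}},\ \dots,\ \xi_n\mathbf{1}_{\{n\le\tau\}},\
\sqrt{b/m}\,\eta_1,\ \dots,\ \sqrt{b/m}\,\eta_m
\]
consists of martingale differences satisfying (A1), and (A2) with $\delta=0$.
By Theorem \ref{th1}, its sum $Y$ satisfies $D(Y)\le c_\rho\gamma$.

Burkholder's inequality \cite[Theorem 2.11]{HH80} states that a martingale $S$
with $S_0=0$ and differences $d_1,\dots,d_N$ satisfies
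\[
\E[|S_N|^{2p}]\le c_p\Big(\E[\langle S\rangle_N^p]
+\E\big[\max_k|d_k|^{2p}\big]\Big).
\]
Now $X_n-Y$ is a sum of martingale differences of absolute value at most
$\max_k|\xi_k|+\sqrt b$, with total conditional variance
$\langle X\rangle_n-1+2b$. Thus $\E[|X_n-Y|^{2p}]\le c_p(M_p+\E[b^p])$. If
$\tau=n$, then $b=|\langle X\rangle_n-1|$. For $1\le k\le n$, the event
$\{\tau=k-1\}$ belongs to $\F_{k-1}$, and on it $b\le\sigma_k^2$. By Jensen's
inequality,
\[
\E[b^p]\le\E\big[|\langle X\rangle_n-1|^p\big]
+\sum_{k=1}^n\E\big[\mathbf{1}_{\{\tau=k-1\}}|\xi_k|^{2p}\big]\le M_p .
\]
Hence, for every $t>0$,
\[
D(X_n)\le D(Y)+t+\Pp(|X_n-Y|>t)\le c_\rho\gamma+t+c_pM_p\,t^{-2p},
\]
and the choice $t=M_p^{1/(2p+1)}$ finishes the proof. \qed

\end{document}
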